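\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Kh}{\widetilde{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}{\noindent{\em Proof:\quad}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Quasi-trees and Khovanov homology, one crossing at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Champanerkar, Kofman and Stoltzfus proved that the quasi-trees of the all-$A$
ribbon graph of a link diagram are in bijection with the spanning trees of its
Tait graph, and that they generate a deformation retract of the reduced Khovanov
complex. We give short, self-contained proofs of both statements, including the
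bigrading. The bijection comes from two surfaces with the same boundary. The
retraction comes from a single induction on the last crossing, which uses no
resolution tree, twisted unknots or Reidemeister moves.
\end{abstract}

\section{Introduction}

An oriented {\em ribbon graph} is an oriented surface built from discs, its
vertices, and bands, its edges. A {\em quasi-tree} is a subsurface that consists
of all the discs and some of the bands, and has one boundary circle. Every
connected link diagram has an all-$A$ ribbon graph \cite{DFKLS}, as well as a
Tait graph given by a checkerboard coloring.

Champanerkar, Kofman and Stoltzfus \cite{CKS} matched the quasi-trees of the first
graph with the spanning trees of the second. From this they obtained a quasi-tree
complex for Khovanov homology, by quoting the spanning tree model of Champanerkar
and Kofman \cite{CK}, found independently by Wehrli \cite{W}. That model is
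constructed in stages. The diagram is expanded along a resolution tree, the leaves
are shown to be twisted unknots indexed by spanning trees, the complex of each
leaf is simplified by Reidemeister I moves, and the results are reassembled.
Banerjee, Chakraborty and Das \cite{BCD} use the same decomposition to find the
differential by discrete Morse theory. Dasbach and Lowrance \cite{DL} extended the
quasi-tree complex to all oriented ribbon graphs.

We prove the results of \cite{CKS} directly from the definitions. The bijection
(Theorem \ref{bij}) takes a few lines, and needs neither the auxiliary diagrams
nor the ribbon graph duality used in \cite{CKS}. The larger saving is in the
retraction (Theorem \ref{retract}). A change of signs shows that any nugatory
crossing merely shifts the Khovanov complex. We can therefore always remove the
last crossing, and the three cases that arise are exactly the three possible
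contributions of its chord to the bigrading. All the stages listed above are
replaced by this one induction.

Several ingredients are due to others. As in \cite{CKS}, the bijection passes
through the one-circle states of Kauffman \cite{Ka}, and its description as a
symmetric difference also follows from Chmutov's partial duality \cite{Ch}. Our
three cases are those of the Tutte polynomial recursion, which Thistlethwaite
\cite{Th} applied to the Jones polynomial. Lemma \ref{ext} is a form of Lemma 2.1
of \cite{W}, and Lemma \ref{nug} is a chain-level form of Khovanov's exact
sequence for connected sums \cite[Section 7.4]{Kh}. None of these results is
assumed below.

\section{Quasi-trees and the Tait graph}

Let $D\subset S^2$ be a connected link diagram. For a set $X$ of crossings, let
$s(X)$ be the state with $B$-smoothings at $X$ and $A$-smoothings elsewhere.

Fix either checkerboard coloring of $D$. The Tait graph $G$ has a vertex for each
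shaded region and an edge for each crossing. An edge is {\em positive} if the
$A$-smoothing joins the shaded corners at its crossing, and {\em negative}
otherwise. Let $P$ be the set of positive edges.

The all-$A$ ribbon graph $\D$ is formed by capping the circles of $s(\emptyset)$
with disjoint discs, and attaching at each crossing a flat band between the two
strands of the smoothing. Orienting the circles as the boundary of the shaded part
of $s(\emptyset)$ orients $\D$. Let $\D_X$ be the union of the discs and the bands
in $X$. We identify spanning subgraphs of $G$ and $\D$ with sets of crossings, and
write $V(\cdot)$ for the number of vertices. For a quasi-tree $Q$, let $g(Q)$ be
the genus of $\D_Q$. For a spanning tree $T$ of $G$, let $v(T)=|T\cap P|$.

\begin{thm}[\cite{CKS}]\label{bij}
The map $Q\mapsto T=Q\sd P$ is a bijection from the quasi-trees of $\D$ to the
spanning trees of $G$, and
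$$ v(T)+g(Q)=\frac{V(G)+|P|-V(\D)}{2}. $$
\end{thm}

\pf
Attaching a band turns an $A$-smoothing into a $B$-smoothing, so $s(X)$ is the
boundary of $\D_X$. It is also the boundary of its own shaded part
$N_X\subset S^2$. The shaded corners at a crossing are joined in $N_X$ exactly
when the crossing lies in one of $X$, $P$ but not the other. So $N_X$ is a regular
neighborhood of the spanning subgraph $X\sd P$ of $G$. A compact subsurface of
$S^2$ has one boundary circle if and only if it is a disc. Hence
$$ X \text{ is a quasi-tree}\iff N_X\text{ is a disc}\iff
   X\sd P\text{ is a spanning tree}. $$
Since $|Q|=|T|+|P|-2v(T)$ and $|T|=V(G)-1$, the formula follows from
\begin{equation}\label{euler}
1-2g(Q)=\chi(\D_Q)=V(\D)-|Q|.
\end{equation}
\done

In particular, quasi-trees exist, and they are the sets $Q$ for which $s(Q)$ is
one circle. We also call them the quasi-trees of $D$.

Now order the crossings. In any state, draw at each crossing a short arc joining
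the two strands of the smoothing. For a quasi-tree $Q$, these arcs are chords of
the circle $s(Q)$, and they form the {\em ordered chord diagram} $\Gamma_Q$. Two
chords {\em interlace} if their ends alternate along the circle.

\begin{defn}[\cite{CKS}]
A crossing is {\em live} for $Q$ if its chord interlaces no earlier chord of
$\Gamma_Q$. Set
$$ u(Q)=\#\{\text{live } e\notin Q\}-\#\{\text{live } e\in Q\},
   \qquad v(Q)=-g(Q). $$
\end{defn}

For a spanning tree $T$, an edge $e$ is live in Tutte's sense if it comes first in
its fundamental cut or cycle. Equivalently, $T\sd\{e,f\}$ is a spanning tree for
no $f<e$. The grading $u(T)$ of \cite{CK} counts a live edge as $+1$ if it is
positive and in $T$, or negative and outside $T$, and as $-1$ otherwise.

\begin{lemma}\label{chord}
Let $Q$ be a quasi-tree, $T=Q\sd P$, and $e$ a crossing.
\begin{enumerate}
\item[(a)] The chord $e$ interlaces no chord of $\Gamma_Q$ if and only if
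smoothing $e$ in the way opposite to $s(Q)$ disconnects $D$.
\item[(b)] The crossing $e$ is live for $Q$ if and only if it is live for $T$.
Moreover, $u(Q)=u(T)$.
\end{enumerate}
\end{lemma}

\pf
Changing the smoothing at $e$ splits $s(Q)$ into two circles, and the arc at
another crossing $f$ joins these circles exactly when $f$ interlaces $e$. This
proves (a). It also shows that $f$ interlaces $e$ if and only if $Q\sd\{e,f\}$ is
a quasi-tree, that is, if and only if $T\sd\{e,f\}$ is a spanning tree. So the
live crossings agree. Those counted as $+1$ in $u(T)$ are the ones outside
$T\sd P=Q$.
\done

Thus the bijection preserves $u$, and preserves $v$ up to a constant. Spanning
trees will not be needed again.

\section{The quasi-tree complex}

Orient $D$ and choose a base point away from the crossings. Let $c_\pm$ be the
numbers of positive and negative crossings, and let $w=c_+-c_-$. Let $\Kh(D)$ be
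the reduced Khovanov complex, normalized as in \cite{CKS} so that the round unknot
has $\Z$ in degree $(i,j)=(0,-1)$. Let $\C(\D)=\bigoplus\C^u_v(\D)$ be the free
abelian group on the quasi-trees, with $Q$ in degree $(u(Q),v(Q))$.

\begin{thm}[\cite{CKS}]\label{retract}
For any connected link diagram $D$, there is a differential
$\partial:\C^u_v(\D)\to\C^{u-1}_{v-1}(\D)$ that makes $\C(\D)$ a deformation
retract of $\Kh(D)$, where
\begin{equation}\label{uv}
u=j-i-w+1,\qquad v=\frac j2-i+\frac{V(\D)-c_+}{2}.
\end{equation}
Consequently $\widetilde H^{i,j}(D;\Z)\cong H^u_v(\C(\D);\Z)$.
\end{thm}

We recall the definition of $\Kh(D)$ \cite{Kh,Kh2}, which does not require $D$ to
be connected. For a state $s$, let $R(s)$ be the commutative ring over $\Z$
generated by one variable for each circle, where every variable has square zero
and the variable of the circle through the base point is zero. Changing one
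smoothing gives a {\em saddle map} of abelian groups. If two circles with
variables $x_1,x_2$ merge, it is the map $\mu$ that identifies $x_1$ with $x_2$.
If one circle splits into two such circles, it is the map $\delta$ that renames
the old variable $x_1$ and multiplies by $x_1+x_2$. Saddle maps at different
crossings commute. The complex is $\Kh(D)=\bigoplus_X R(s(X))$, and its
differential $d$ is the sum of the saddle maps from $X$ to $X\cup\{e\}$, for
$e\notin X$, with signs $(-1)^{\#\{e'\in X\,:\,e'<e\}}$.

We grade a nonzero monomial $a\in R(s(X))$ by
$$ h=|X|,\qquad u=\#\{\text{circles of } s(X)\}-1-2\deg a. $$
Every saddle map lowers $u$ by one, so $d$ has degree $(h,u)=(1,-1)$. The usual
gradings are $i=h-c_-$ and $j=u+i+w-1$.

From now on, a {\em complex} is a finitely generated free abelian group, graded by
$(h,u)$, with a differential of degree $(1,-1)$. We write $C[p,q]$ for $C$ with
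its degrees raised by $(p,q)$. If $K$ is an acyclic complex, then $K/\ker d$ is
free, so $K$ has a homogeneous basis of the form
\begin{equation}\label{basis}
a_1,\ da_1,\ \ldots,\ a_r,\ da_r.
\end{equation}
In particular, $K$ is contractible. We say that $C$ {\em reduces to} $M$ if
$C\cong M\oplus K$ as complexes, with $K$ acyclic. In that case $M$ is a
deformation retract of $C$: the projection $C\to M$ is left inverse to the
inclusion, and the other composite is homotopic to the identity.

\begin{lemma}\label{ext}
Let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes. If $C'$ reduces
to $M'$ and $C''$ reduces to $M''$, then $C$ reduces to a complex whose underlying
bigraded group is $M'\oplus M''$.
\end{lemma}

\pf
A short exact sequence of complexes with acyclic quotient splits: take a basis
(\ref{basis}) of the quotient, lift each $a_t$ to some $\tilde a_t$, and lift
$da_t$ to $d\tilde a_t$. Applying $\mathrm{Hom}(-,\Z)$, we see that one with
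acyclic subcomplex splits too. Now write $C'=M'\oplus K'$ and
$C''=M''\oplus K''$, and let $M\subset C/K'$ be the preimage of $M''$. Then $M$ is
an extension of $M''$ by $M'$, and $(C/K')/M\cong K''$. Splitting twice gives
$C\cong M\oplus K'\oplus K''$.
\done

Let $D_A$ and $D_B$ be the diagrams obtained by smoothing the last crossing $c$ of
$D$. The saddle maps at $c$ give chain maps in both directions between $\Kh(D_A)$
and $\Kh(D_B)$, which preserve $h$ and lower $u$ by one. By definition, $\Kh(D)$
is the cone of the map $f:\Kh(D_A)\to\Kh(D_B)$. That is,
\begin{equation}\label{cone}
\Kh(D)=\Kh(D_A)\oplus\Kh(D_B)[1,0],
\end{equation}
where the second summand is a subcomplex and the first maps to it by $(-1)^hf$.

\begin{lemma}\label{nug}
Let $\{D',D''\}=\{D_A,D_B\}$, where $D$ is connected and $D''$ is not. Then the
saddle maps at $c$ are a split $\delta:\Kh(D')\to\Kh(D'')$ and a merge
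$\mu:\Kh(D'')\to\Kh(D')$. The first is injective, the second is surjective, and
$$ \ker\mu\cong\Kh(D')[0,-1],\qquad
   \operatorname{coker}\delta\cong\Kh(D')[0,1]. $$
\end{lemma}

\pf
Write $D''=D_1\sqcup D_2$ with the base point on $D_1$. Each piece contains one
strand of the smoothing at $c$. So in every state $s$ of $D''$ these strands lie
on different circles, with variables $x_1$ and $x_2$ respectively. We have
$R(s)=S\oplus x_2S$, where the subring $S$ generated by the variables other than
$x_2$ is identified with the ring of the corresponding state of $D'$. For
$a,b\in S$,
$$ \delta(a)=(x_1+x_2)a,\qquad \mu(a+x_2b)=a+x_1b. $$
Thus $\delta$ is injective with image $(x_1+x_2)S$, and $\mu$ is surjective with
kernel $(x_1-x_2)S$.

A change of signs carries the image to the kernel. For a monomial $a\in R(s)$,
let $k(a)$ be the number of $B$-smoothings in $D_2$, plus the number of circles in
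$D_2$, minus twice the degree of $a$ in the variables of those circles. The
differential of $\Kh(D'')$ preserves $k$: a saddle in $D_1$ changes none of these
terms, and a saddle in $D_2$ raises the first by one and lowers the rest by a
total of one. Therefore
$$ \theta(a)=(-1)^{\lfloor k(a)/2\rfloor}a $$
defines a bigraded automorphism of the complex $\Kh(D'')$. Multiplication by $x_1$
preserves $k$, and multiplication by $x_2$ lowers it by two. So $\theta$ commutes
with $x_1$ and anticommutes with $x_2$, and
$\theta(\operatorname{im}\delta)=\ker\mu$. The chain maps $\theta\delta$ and
$\mu\theta$ lower $u$ by one and induce the two isomorphisms.
\done

\noindent{\em Proof of Theorem \ref{retract}:\quad}
We show by induction on the number of crossings that $\Kh(D)$ reduces to a complex
with one generator for each quasi-tree $Q$, in degree
\begin{equation}\label{deg}
(h,u)=\bigl(|Q|+u(Q),\ u(Q)\bigr).
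\end{equation}
If there are no crossings, then $Q=\emptyset$ and $\Kh(D)=\Z$ in degree $(0,0)$.

Otherwise, put $Q'=Q\setminus\{c\}$. The map $Q\mapsto Q'$ matches the quasi-trees
that omit $c$ with the quasi-trees of $D_A$, and those that contain $c$ with the
quasi-trees of $D_B$. A disconnected diagram has no one-circle state, so at least
one of $D_A$, $D_B$ is connected. The chord diagram $\Gamma_{Q'}$ is $\Gamma_Q$
with the chord $c$ erased. Since $c$ is last, every other chord is live for $Q'$
exactly when it is live for $Q$. By Lemma \ref{chord}(a), $c$ itself is live
exactly when the smoothing of $c$ not used by $s(Q)$ disconnects $D$.

\smallskip
(i) {\em $D_A$ and $D_B$ are connected.} Then $c$ is never live. The degree
(\ref{deg}) of $Q$ is that of $Q'$ if $c\notin Q$, and exceeds it by $(1,0)$ if
$c\in Q$. By (\ref{cone}), $\Kh(D)$ has the subcomplex $\Kh(D_B)[1,0]$, with
quotient $\Kh(D_A)$.

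\smallskip
(ii) {\em $D_A$ is disconnected.} Then $c$ is live and belongs to every $Q$, so
the degree of $Q$ is that of $Q'$ plus $(0,-1)$. Here $f=\mu$. By Lemma \ref{nug},
$\Kh(D)$ has the subcomplex $\ker\mu\cong\Kh(D_B)[0,-1]$. The quotient is the cone
of an isomorphism, so it is acyclic.

\smallskip
(iii) {\em $D_B$ is disconnected.} Then $c$ is live and belongs to no $Q$, so the
degree of $Q$ is that of $Q'$ plus $(1,1)$. Here $f=\delta$. By Lemma \ref{nug},
the subcomplex $\Kh(D_A)\oplus(\operatorname{im}\delta)[1,0]$ is the cone of an
isomorphism, so it is acyclic. The quotient is
$(\operatorname{coker}\delta)[1,0]\cong\Kh(D_A)[1,1]$.

\smallskip
An acyclic complex reduces to $0$, so in each case Lemma \ref{ext} and the
inductive hypothesis give the claim.

Finally, the gradings in (\ref{uv}) are our $u$ and $v=(V(\D)-1+u-h)/2$. Hence the
differential lowers both by one. By (\ref{deg}) and (\ref{euler}), the generator
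$Q$ has $u=u(Q)$ and $v=(V(\D)-1-|Q|)/2=-g(Q)$.
\done

As in \cite{CKS}, we recover Manturov's bound \cite{M}.

\begin{cor}
The reduced Khovanov homology of $D$ is supported on at most $g(\D)+1$ adjacent
diagonals.
\end{cor}

\pf
The diagonals are the lines on which $v$ is constant. Each $\D_Q$ is a subsurface
of $\D$, so $-g(\D)\le v(Q)\le0$.
\done

\section{Example}

We run the induction on the four-crossing trefoil diagram of \cite{CKS}. Its Tait
graph is a triangle with one side doubled. The single sides $1,2$ are positive,
and the parallel edges $3,4$ are negative. Since $P=\{1,2\}$ is a spanning tree,
$V(\D)=1$, and Theorem \ref{bij} gives $v(T)+g(Q)=2$. The table lists the case of
the proof that occurs as each crossing is removed. Each use of (ii) contributes
$-1$ to $u(Q)$, and each use of (iii) contributes $+1$.

\begin{center}
\begin{tabular}{c|c|cccc|c}
$T$ & $Q=T\sd P$ & $4$ & $3$ & $2$ & $1$ & $(u(Q),v(Q))$\\ \hline
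$\{2,3\}$ & $\{1,3\}$   & (i) & (i)   & (i)   & (ii)  & $(-1,-1)$\\
$\{2,4\}$ & $\{1,4\}$   & (i) & (iii) & (i)   & (ii)  & $(0,-1)$\\
$\{1,3\}$ & $\{2,3\}$   & (i) & (i)   & (i)   & (iii) & $(1,-1)$\\
$\{1,4\}$ & $\{2,4\}$   & (i) & (iii) & (i)   & (iii) & $(2,-1)$\\
$\{1,2\}$ & $\emptyset$ & (i) & (i)   & (iii) & (iii) & $(2,0)$
\end{tabular}
\end{center}

The degrees allow only one nonzero component of $\partial$, from $\emptyset$ to
$\{2,3\}$. Its coefficient is $\pm1$, because the reduced Khovanov homology of the
trefoil is free of rank three.

\end{document}
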